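\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title{K\"ahler neighborhoods of finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\de}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\HBC}{H^{1,1}_{\mathrm{BC}}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Supp}{\operatorname{Supp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\begin{abstract}
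We prove a transcendental Chevalley-Kleiman criterion: a compact complex space in Fujiki's class $\mathcal{C}$ with rational singularities is K\"ahler as soon as each finite subset has a K\"ahler Zariski open neighborhood. No condition is imposed on these metrics at the boundary. We also show that an arbitrary normal compact complex space is projective as soon as each finite subset has a Stein Zariski open neighborhood. This extends the projectivity criterion of Kleiman and Benoist from algebraic varieties to complex spaces, and from affine open sets to Stein ones.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with recognizing the K\"ahler property of a compact complex space from its Zariski open subsets, that is, from the complements of its closed analytic subsets. The model is a classical result of algebraic geometry. Chevalley conjectured that a complete normal variety is projective if each finite set of points is contained in an affine open subset. Kleiman \cite{Kl} proved this for nonsingular varieties. After further work of W\l odarczyk \cite{Wl}, the normal case was settled by Benoist \cite{Be}. The transcendental form of Chevalley's problem is the following.

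\begin{que}\label{question}
Let $X$ be a normal compact complex space. If every finite subset of $X$ has a K\"ahler Zariski open neighborhood, is $X$ K\"ahler? If these neighborhoods can be chosen Stein, is $X$ projective?
\end{que}

The first part needs some hypothesis on $X$. The Hopf surface $(\mathbb{C}^2\backslash\{0\})/(z\sim 2z)$ is not K\"ahler, but it fibers over $\mathbb{P}^1$, and the complement of any fiber is the product of $\mathbb{C}$ with an elliptic curve. Since complete varieties are birational to projective ones, the natural setting is Fujiki's class $\mathcal{C}$ of spaces which are bimeromorphic to compact K\"ahler manifolds. There the answer is positive.

\begin{thm}\label{main}
Let $X$ be a normal compact complex space in class $\mathcal{C}$ with rational singularities, for instance a manifold in class $\mathcal{C}$. Then $X$ is K\"ahler if and only if every finite subset of $X$ is contained in a Zariski open set which admits a K\"ahler metric.
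\end{thm}

For the second part no hypothesis is needed at all. Recall that a complex space is holomorphically separable if its global holomorphic functions separate points. Stein spaces and quasi-affine varieties have this property.

\begin{thm}\label{proj}
A normal compact complex space $X$ is projective if and only if every finite subset of $X$ is contained in a holomorphically separable Zariski open set.
\end{thm}

Theorem \ref{proj} contains the theorem of Kleiman and Benoist for complete complex varieties, and it is stronger even when $X$ is a smooth complete variety. The difference lies in the absence of growth conditions. The regular functions on an affine open set are rational on $X$, so they produce linear systems, and this is what the algebraic proofs use. A Stein open set need not produce any. In Serre's example \cite[Chapter VI, \S 3]{Ha}, the complement of a section in a ruled surface over an elliptic curve is biholomorphic to $(\mathbb{C}^*)^2$, and all its regular functions are constant. In the same way, the metrics in Theorem \ref{main} may have infinite mass near the boundary, and then they define neither a current nor a cohomology class on $X$.

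Outside class $\mathcal{C}$ we obtain the following criterion.

\begin{thm}\label{general}
Let $X$ be a normal compact complex space. Suppose that for every finite set $F\subset X$ there are a Zariski open set $U\supset F$ and a class $\alpha\in\HBC(X)$ such that $\alpha|_U$ is a K\"ahler class. Then $X$ is K\"ahler.
\end{thm}

Here $\alpha$ may depend on $F$, and it need not have any positivity on $X$. For example, if $U$ is Stein one can take $\alpha=0$.

\begin{cor}\label{nomero}
Let $X$ be a compact complex manifold without nonconstant meromorphic functions. If every finite subset of $X$ has a K\"ahler Zariski open neighborhood, then $X$ is K\"ahler.
\end{cor}

When $X$ is a manifold of dimension $n$, the proofs show that in all three theorems it suffices to test sets of at most $n(h+1)+h$ points, where $h=\dim\HBC(X)$.

We do not know of an earlier treatment of Question \ref{question}, but several results are related to it. Miyaoka \cite{Mi} showed that a compact manifold which is K\"ahler outside a point is K\"ahler. Harvey-Lawson \cite{HL} characterized K\"ahler manifolds by means of positive currents, and Chiose \cite{Ch} sharpened their criterion in class $\mathcal{C}$. Recently Hacon-Li-Xie \cite{HLX} proved a K\"ahler criterion in terms of rational curves, for mildly singular spaces in class $\mathcal{C}$. In the negative direction, Boudreaux-Shafikov \cite{BS} observed that compact manifolds which satisfy the meromorphic analogues of the Stein axioms need not be projective.

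All of our results rest on a rigidity property of divisors (Theorem \ref{rigid}). If $X$ is not projective, then there are an analytic set $W$ of positive dimension and a finite set $F$ such that every divisor which misses $F$ misses the whole of $W$. If $X$ is not K\"ahler, then $W$ can be chosen to carry the Harvey-Lawson obstruction. Uncontrolled growth can only occur along divisors, so it is invisible from $W$. To find $W$ we split the obstruction into extremal pieces, which have no meromorphic first integrals, and then argue as in the Darboux-Jouanolou theorem on invariant hypersurfaces \cite{Jo, Gh}. The pieces are paired with singular potentials by adding a small logarithmic pole and taking a regularized maximum, as in the gluing arguments of Demailly-P\u{a}un \cite{DP} and Collins-Tosatti \cite{CT}. For singular $X$ we also need an analytic counterpart (Lemma \ref{cartier}) of the results of Boissi\`ere-Gabber-Serman \cite{BGS} on which Benoist's proof relies.

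Section \ref{sectprel} sets up the duality and establishes the properties of extremal obstructions. Theorem \ref{main} and the rigidity theorem are proved in Section \ref{sectproof}. We deduce Theorem \ref{proj} in Section \ref{sectproj}, and Theorem \ref{general} and Corollary \ref{nomero} in Section \ref{sectgen}.

\section{Preliminaries}\label{sectprel}
In this section we describe the obstruction to being K\"ahler in a form which is suited to singular spaces. From now on $X$ is a connected normal compact complex space of dimension $n\geq 1$.

Smooth functions and forms on $X$ are local restrictions of smooth ones under embeddings into $\mathbb{C}^N$. Let $\mathcal{PH}$ be the sheaf of real parts of holomorphic functions, and $\HBC(X)=H^1(X,\mathcal{PH})$. This real vector space is finite dimensional, by the exact sequence $0\to i\mathbb{R}\to\mathcal{O}_X\to\mathcal{PH}\to 0$. A class is represented by a form $\theta=\ddb\vp_j$, where the $\vp_j$ are local smooth functions whose differences lie in $\mathcal{PH}$. Two representatives differ by $\ddb f$ with $f$ smooth. The class is K\"ahler if the $\vp_j$ can be chosen strictly plurisubharmonic, and this is an open condition. If $D$ is an effective Cartier divisor with canonical section $s$, the curvature form $\theta_D$ of a smooth metric on $\mathcal{O}(D)$ defines a class $[D]$, and
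\begin{equation}\label{PL}
\theta_D+\ddb\log|s|^2=0\quad\text{on }X\backslash D.
\end{equation}

Fix a Hermitian metric $\omega$ on $X$, obtained by patching the Euclidean metrics of local embeddings. Inside the Zariski tangent space of $X$, let $\Sigma$ be the closure of the set of unit tangent vectors to $X_{\reg}$. This is a compact space which maps to $X$. A smooth real $(1,1)$-form $\theta$ defines a continuous function $\xi\mapsto\theta(\xi)$ on $\Sigma$, by evaluating the associated Hermitian form. By density, this function does not depend on the local extension of $\theta$ used to compute it. If $m$ is a measure on $\Sigma$ and $Z\subset X$, we write $m(Z)$ for the mass lying over $Z$.

\begin{defn}
A finite positive measure $m$ on $\Sigma$ is $\de\dbar$-closed if $\int \ddb f\,dm=0$ for all smooth real functions $f$ on $X$. In this case we put $\alpha\cdot m=\int\theta\,dm$, for any representative $\theta$ of $\alpha\in\HBC(X)$. We call $m$ extremal if it is an extreme point of the convex set of $\de\dbar$-closed probability measures.
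\end{defn}

Note that if $m$ is extremal, then every $\de\dbar$-closed measure $m'\leq m$ is a multiple of $m$. On a manifold, $\de\dbar$-closed measures represent the positive $\de\dbar$-closed currents of bidimension $(1,1)$. The next statement is a version of the duality of Sullivan \cite{Su} and Harvey-Lawson \cite{HL}.

\begin{prop}\label{duality}
Let $H\subset\HBC(X)$ be a linear subspace which contains no K\"ahler class. Then there are extremal measures $m_1,\dots,m_N$, with $1\leq N\leq\dim H+1$, and numbers $t_i>0$ such that
\begin{equation}\label{relation}
\sum_{i=1}^N t_i\,\alpha\cdot m_i=0\quad\text{for all }\alpha\in H.
\end{equation}
\end{prop}
\begin{proof}
The representatives of the classes in $H$ define a linear subspace $E\subset C^0(\Sigma)$. Suppose that one of them, $\theta=\ddb\vp_j$, is strictly positive on $\Sigma$. In a local embedding with coordinates $z$, and for small $\ve>0$, the continuous function $\vp_j-\ve|z|^2$ is then plurisubharmonic on $X_{\reg}$, hence on $X$ \cite{GR, FN}. By a theorem of Varouchas \cite{Va}, based on Richberg's smoothing \cite{Ri}, continuous strictly plurisubharmonic local potentials can be replaced by smooth strictly plurisubharmonic ones with the same differences. So the class of $\theta$ is K\"ahler, contrary to our assumption.

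Thus $E$ misses the open cone of strictly positive functions, and the Hahn-Banach theorem gives a probability measure on $\Sigma$ which annihilates $E$. It is $\de\dbar$-closed since $E$ contains all the functions $\ddb f$.

The set $\mathcal{P}$ of $\de\dbar$-closed probability measures is convex and weakly compact. Its image $K$ in the dual space $H^*$ is therefore a compact convex set, and it contains $0$. By the theorems of Minkowski and Carath\'eodory, $0$ is a convex combination of at most $\dim H+1$ extreme points of $K$. The preimage of each of these is a nonempty closed face of $\mathcal{P}$, and so it contains an extreme point of $\mathcal{P}$ by the Krein-Milman theorem.
\end{proof}

For a proper analytic subset $Z\subset X$, a lemma of Demailly \cite[Lemma 5]{Dem} gives a smooth function $\psi_Z\leq 0$ on $X\backslash Z$ which tends to $-\infty$ along $Z$ and satisfies $\ddb\psi_Z\geq -C\omega$. We use it to prove the following extension property. For currents on manifolds this is known, see \cite{Ba, DEE}.

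\begin{lem}\label{remove}
Let $Z\subset X$ be a proper analytic subset and $m$ a finite positive measure on $\Sigma$ with $m(Z)=0$. If $\int\ddb f\,dm=0$ for all smooth $f$ which vanish near $Z$, then $m$ is $\de\dbar$-closed.
\end{lem}
\begin{proof}
Let $\chi$ be a smooth convex nondecreasing function with $\chi=0$ on $(-\infty,-1]$ and $\chi(0)=1$. For $t\geq 1$ put $\rho=\chi(\psi_Z/t)$. Then $0\leq\rho\leq 1$, $\rho$ vanishes near $Z$, and $\rho\to 1$ on $X\backslash Z$ as $t\to\infty$. Moreover $\ddb\rho\geq -Ct^{-1}\omega$, where from now on $C$ denotes constants independent of $t$. From
$$0=\int\ddb(\rho^2)\,dm=2\int\rho\,\ddb\rho\,dm+2\int|\de\rho(\xi)|^2dm$$
we get $\int|\de\rho(\xi)|^2dm\leq Ct^{-1}$. For a smooth function $f\geq 0$, the Cauchy-Schwarz inequality now gives
$$0=\int\ddb(f\rho)\,dm\geq\int\rho\,\ddb f\,dm-Ct^{-1/2}-Ct^{-1}.$$
Hence $\int\ddb f\,dm\leq 0$. For an arbitrary $f$, we apply this to $A+f$ and $A-f$ with $A$ a large constant.
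\end{proof}

\begin{lem}\label{extremal}
Let $m$ be an extremal measure. Then there is an irreducible analytic subset $W\subset X$ of positive dimension, which we call the carrier of $m$, such that:
\begin{enumerate}
\item[(i)] $m(W)=1$, and $m(Z)=0$ for every proper analytic subset $Z\subset W$;
\item[(ii)] $m$-almost every $\xi$ is tangent to $W_{\reg}$;
\item[(iii)] a meromorphic function $R$ on $W$ with $dR(\xi)=0$ for $m$-almost every $\xi$ is constant.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{remove}, the restriction of $m$ to the complement of any analytic set is $\de\dbar$-closed. Since $m$ is extremal, every analytic set has mass $0$ or $1$. A minimal analytic set $W$ of mass $1$ is irreducible and satisfies (i).

Let $z$ be a local holomorphic function vanishing on $W$, and $\chi\geq 0$ a cutoff function in its domain. Over $W$ we have $\ddb(\chi|z|^2)(\xi)=\chi|dz(\xi)|^2$. This integrates to zero, so $dz(\xi)=0$ almost everywhere. Together with (i) this proves (ii). Since $\xi\neq 0$, it follows that $\dim W>0$.

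For (iii), let $Z\subset W$ be a proper analytic subset outside of which $W$ is smooth and $R$ is holomorphic, and let $\kappa:\mathbb{C}\to[0,1]$ be smooth. Suppose that $f$ is supported in a small open subset of $X\backslash Z$, on which we may extend $R$ holomorphically. For almost every $\xi$ we have $dR(\xi)=0$, and therefore
$$\ddb\big(f\kappa(R)\big)(\xi)=\kappa(R)\,\ddb f(\xi).$$
Hence $\int\kappa(R)\,\ddb f\,dm=0$. By a partition of unity and Lemma \ref{remove}, the measure $\kappa(R)m\leq m$ is $\de\dbar$-closed, so $\kappa(R)$ is constant almost everywhere. As $\kappa$ is arbitrary, $R$ is almost everywhere equal to a constant $c$. By (i), the function $R-c$ vanishes identically.
\end{proof}

The last lemma of this section will be our only source of positivity. It asks for an upper bound on the potential, and for nothing else along $Z$.

\begin{lem}\label{positive}
Let $m$ be an extremal measure with carrier $W$, and $Z\subset W$ a proper analytic subset containing $W_{\sing}$. Let $\theta$ represent $\alpha\in\HBC(X)$. Let $u$ be a smooth function on $W\backslash Z$ which is bounded above and satisfies $\theta|_W+\ddb u\geq 0$ there. Then
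$$\alpha\cdot m\geq\int(\theta|_W+\ddb u)\,dm\geq 0.$$
\end{lem}
\begin{proof}
The integral makes sense by Lemma \ref{extremal} (i) and (ii). For $\ve>0$ the function $v=u+\ve\psi_Z$ tends to $-\infty$ along $Z$. Let $\chi$ be a smooth convex function with $\chi(s)=0$ for $s\leq -1$ and $\chi(s)=s$ for $s\geq 1$. Then $\chi(v+t)$ has compact support in the manifold $W\backslash Z$, so its extension by zero to $W$ is the restriction of a smooth function $f$ on $X$. Put $\lambda_t=\chi'(v+t)\in[0,1]$. On $W\backslash Z$ we have
$$\theta+\ddb f\geq\lambda_t(\theta+\ddb u)+(1-\lambda_t)\theta-C\ve\omega,$$
with $C$ independent of $t$ and $\ve$. Integrating gives
$$\alpha\cdot m\geq\int\lambda_t(\theta+\ddb u)\,dm+\int(1-\lambda_t)\theta\,dm-C\ve.$$
As $t\to\infty$, the functions $\lambda_t$ increase to $1$ almost everywhere. We pass to the limit by monotone convergence in the first integral and dominated convergence in the second, and then let $\ve\to 0$.
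\end{proof}

\section{Proof of Theorem \ref{main}}\label{sectproof}
Suppose that $X$ is not K\"ahler, and let $W$ be the union of the carriers of the measures in Proposition \ref{duality}. We will choose a finite set $F$ so that the boundary of any Zariski neighborhood $U$ of $F$ has codimension at least two near $W$. A K\"ahler metric on $U$ then extends as a current near the preimage of $W$ in a resolution. Hodge theory shows that, as seen from $W$, this current belongs to a global class. That class is positive on all the $m_i$, which contradicts \eqref{relation}.

We first deal with Weil divisors which are not Cartier. When $X$ is smooth, one can take $F_0=\emptyset$ in the next lemma.

\begin{lem}\label{cartier}
For any normal compact complex space $X$ there is a finite set $F_0\subset X$ such that every prime divisor disjoint from $F_0$ is Cartier.
\end{lem}
\begin{proof}
For a sheaf $\mathcal{G}$ on $X$ and an analytic set $A\subset X$, let $\Gamma_A\mathcal{G}$ be the subsheaf of local sections supported in $A$. We say that a finite set controls $\mathcal{G}$ if $\Gamma_A\mathcal{G}=0$ for every analytic set $A$ disjoint from it.

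Every constructible sheaf $\mathcal{G}$ is controlled by a finite set. Indeed, take a finite analytic stratification by connected manifolds $S$ on which $\mathcal{G}$ is locally constant, and choose a point in each stratum. If $A$ misses these points, then $A\cap S$ is nowhere dense in $S$, whereas the support of a local section meets $S$ in an open set.

The same holds for every coherent sheaf $\mathcal{G}$, by induction on the dimension of $\Supp\mathcal{G}$. Choose a point in each irreducible component of the support, and let $\mathcal{G}'$ be the sum of the coherent subsheaves $\Gamma_A\mathcal{G}$, over all $A$ missing these points. Since $X$ is compact, the Noether property shows that this is a finite sum. So $\mathcal{G}'$ is coherent and has support of smaller dimension, and $\Gamma_A\mathcal{G}=\Gamma_A\mathcal{G}'$ for all such $A$.

Let now $\pi:\ti{X}\to X$ be a resolution of singularities. By normality $\pi_*\mathcal{O}_{\ti{X}}=\mathcal{O}_X$ and $\pi_*\mathcal{O}^*_{\ti{X}}=\mathcal{O}^*_X$, so the exponential sequence gives an exact sequence
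\begin{equation}\label{exp}
0\to R^1\pi_*\mathbb{Z}\to R^1\pi_*\mathcal{O}_{\ti{X}}\to R^1\pi_*\mathcal{O}^*_{\ti{X}}\to R^2\pi_*\mathbb{Z}.
\end{equation}
The sheaves $R^q\pi_*\mathbb{Z}$ are constructible. Choose a stratification as above for $\mathcal{L}=R^1\pi_*\mathbb{Z}$, with inclusions $j_S:S\to X$. Then $\mathcal{L}$ embeds in $\mathcal{L}'=\bigoplus_S(j_S)_*(\mathcal{L}|_S)$, which is again constructible (see \cite[Chapter 4]{Di} for these facts). Let $F_0$ be a finite set which meets every stratum $S$ and controls $R^1\pi_*\mathcal{O}_{\ti{X}}$, $R^2\pi_*\mathbb{Z}$ and $\mathcal{L}'/\mathcal{L}$.

Let $D$ be a prime divisor disjoint from $F_0$. We claim that for every open set $B\subset X$, each section of $\mathcal{L}$ over $B\backslash D$ extends to $B$. Sections of a local system on a complex manifold extend across nowhere dense analytic subsets, so there is an extension as a section of $\mathcal{L}'$. Its image in $\mathcal{L}'/\mathcal{L}$ is supported in $D$ and hence vanishes, which proves the claim.

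Let $\ti{D}$ be the strict transform of $D$. The line bundle $\mathcal{O}(\ti{D})$ defines a section $\lambda$ of $R^1\pi_*\mathcal{O}^*_{\ti{X}}$ supported in $D$. Its image in $R^2\pi_*\mathbb{Z}$ must vanish, so on a small open set $B$ it lifts to a section $\sigma$ of $R^1\pi_*\mathcal{O}_{\ti{X}}$. By \eqref{exp}, $\sigma$ belongs to $\mathcal{L}$ over $B\backslash D$, and so it agrees there with some $\tau\in\mathcal{L}(B)$. Then $\sigma-\tau$ is supported in $D$, hence $\sigma=\tau$ and $\lambda=0$. This means that $\mathcal{O}(\ti{D})$ is trivial on $\pi^{-1}(B)$ when $B$ is small enough. Its canonical section then descends to a holomorphic function on $B$ with divisor $D\cap B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
One implication is trivial. For the other we assume that $X$ is not K\"ahler, and we find a finite set with no K\"ahler Zariski neighborhood. The following theorem is proved below.

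\begin{thm}\label{rigid}
Let $X$ be a connected normal compact complex space. Let $H\subset\HBC(X)$ be a subspace which contains the classes of all effective Cartier divisors and no K\"ahler class. Let $m_1,\dots,m_N$ be as in Proposition \ref{duality}, with carriers $W_1,\dots,W_N$. Then there is a finite set $F\subset X$, meeting every $W_i$, such that every prime divisor disjoint from $F$ is disjoint from $W_1\cup\dots\cup W_N$.
\end{thm}

We apply it with $H=\HBC(X)$. Fix a resolution $\pi:\ti{X}\to X$ with $\ti{X}$ K\"ahler. Choose curves $C_1,\dots,C_l$ contracted by $\pi$ whose classes span the same subspace of $H_2(\ti{X},\mathbb{R})$ as all the contracted curves. We enlarge $F$ by adding the points $\pi(C_k)$, and one point in the image of each $\pi$-exceptional prime divisor.

Suppose that $U\supset F$ is Zariski open and carries a K\"ahler form $\omega_U$. Write $X\backslash U=D\cup Z$, where $D$ is a union of prime divisors and $Z$ has codimension at least two. By Theorem \ref{rigid}, $D$ is disjoint from all the $W_i$. No exceptional divisor is mapped into $Z$, so $\pi^{-1}(Z)$ also has codimension at least two. By Harvey's extension theorem \cite{Har}, the form $\pi^*\omega_U$ extends across $\pi^{-1}(Z)$ to a closed positive $(1,1)$-current $T$ on
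$$M=\ti{X}\backslash\pi^{-1}(D).$$

We claim that there are a class $\ti{\alpha}\in H^{1,1}(\ti{X},\mathbb{R})$ and a closed holomorphic $2$-form $\Omega$ on $M$ such that
\begin{equation}\label{hodge}
[T]=\ti{\alpha}|_M+[\Omega+\ov{\Omega}]\quad\text{in }H^2(M,\mathbb{R}).
\end{equation}
Let $\mu:\hat{X}\to\ti{X}$ be a K\"ahler modification which is an isomorphism over $M$, and such that $\hat{X}\backslash M$ is a simple normal crossings divisor. We use Deligne's mixed Hodge structure $(\mathsf{W},\mathsf{F})$ on $H^2(M,\mathbb{C})$, see \cite[\S 3.2]{Del} and, for K\"ahler compactifications, \cite[Chapter 4]{PS}. The space $\mathsf{W}_2$ is the image of $H^2(\hat{X},\mathbb{C})$, and $\mathsf{F}^2$ consists of the classes of logarithmic holomorphic $2$-forms, which are closed. The only types which occur in weight larger than $2$ are $(2,1)$, $(1,2)$ and $(2,2)$. Therefore
$$H^2(M,\mathbb{C})=\mathsf{W}_2+\mathsf{F}^2+\ov{\mathsf{F}^2}.$$
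Taking real parts, we get $[T]=\gamma|_M+[\Omega+\ov{\Omega}]$ with $\gamma\in H^2(\hat{X},\mathbb{R})$. The $(2,0)$-part of $\gamma$ can be absorbed into $\Omega$, and then $\ti{\alpha}=\mu_*\gamma$ satisfies \eqref{hodge}.

The curves $C_k$ lie in $\pi^{-1}(U)$, and both $\pi^*\omega_U$ and $\Omega$ restrict to zero on them. So $\ti{\alpha}\cdot C_k=0$, and hence $\ti{\alpha}$ vanishes on every curve contracted by $\pi$. For spaces in class $\mathcal{C}$ with rational singularities, the classes with this property are exactly the pullbacks from $\HBC(X)$, by \cite[Lemma 3.3]{HP}. Thus $\ti{\alpha}=\pi^*\alpha$ for some $\alpha\in\HBC(X)$. Let $\theta$ be a representative of $\alpha$.

We show that $\alpha\cdot m_i>0$ for every $i$. Let $Y$ be a K\"ahler resolution of an irreducible component of $\pi^{-1}(W_i)$ which maps onto $W_i$. Since $W_i\cap D=\emptyset$, we obtain a map $\iota:Y\to M$, and $q=\pi\circ\iota:Y\to W_i$ is surjective. Write $T=\tau+\ddb\vp$ on $M$, with $\tau$ a smooth closed real $(1,1)$-form and $\vp$ quasi-plurisubharmonic. The function $\vp$ is smooth on $\pi^{-1}(U)$, and $q^{-1}(U)\neq\emptyset$ because $F$ meets $W_i$.

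By \eqref{hodge}, the $(1,1)$-form $\iota^*\tau-q^*\theta$ is cohomologous to $\iota^*(\Omega+\ov{\Omega})$. The Hodge decomposition on $Y$ forces it to be exact, so it equals $\ddb f$ for some smooth $f$. The function $v=\vp\circ\iota+f$ is bounded above on $Y$, and
\begin{equation}\label{upstairs}
q^*\theta+\ddb v=q^*\omega_U\quad\text{on }q^{-1}(U).
\end{equation}
Choose a proper analytic subset $Z_i\subset W_i$, containing $W_i\backslash U$ and the singular locus of $W_i$, such that $q$ is a proper submersion over $W_i\backslash Z_i$. By \eqref{upstairs}, $v$ is pluriharmonic on the fibers over $W_i\backslash Z_i$, hence constant on each of their connected components. Let $u$ be the average of these finitely many constants. Then $u$ is smooth and bounded above on $W_i\backslash Z_i$, and $\theta|_{W_i}+\ddb u=\omega_U|_{W_i}$ there. Lemma \ref{positive} gives
$$\alpha\cdot m_i\geq\int\omega_U\,dm_i>0.$$
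This holds for all $i$, in contradiction with \eqref{relation}.
\end{proof}

It remains to prove Theorem \ref{rigid}. The relation \eqref{relation} forces a divisor which contains no $W_i$ to have degree zero on each $m_i$. Linear relations between the classes of such divisors yield closed logarithmic forms which vanish along $m_i$. If there were too many of these forms, we would obtain a meromorphic first integral. So the divisors in question cut out a finite dimensional space of divisors on $W_i$, and finitely many points suffice to detect its nonzero elements.

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $F_1$ consist of the set $F_0$ of Lemma \ref{cartier}, together with one point of each $W_i$. Let $\mathcal{D}$ be the real vector space freely generated by the prime divisors disjoint from $F_1$. Each such prime divisor $D$ is Cartier and contains no $W_i$. By \eqref{PL} and Lemma \ref{positive}, applied with $u=\log|s|^2$, we have $[D]\cdot m_i\geq 0$. Since $[D]\in H$, the relation \eqref{relation} shows that equality holds for every $i$. By linearity,
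\begin{equation}\label{orth}
[G]\cdot m_i=0\quad\text{for all }G\in\mathcal{D}\text{ and all }i.
\end{equation}
Let $\mathcal{D}_0\subset\mathcal{D}$ be the subspace of those $G$ with $[G]=0$. Its codimension is at most $\dim H$.

Fix $i$ and a resolution $\nu_i:\ti{W}_i\to W_i$. We claim that
\begin{equation}\label{finite}
\dim_{\mathbb{R}}\,\nu_i^*\mathcal{D}_0\leq\dim W_i-1.
\end{equation}
Let $G\in\mathcal{D}_0$, and write $G=G_+-G_-$ with $G_\pm\in\mathcal{D}$ effective and without common components. Let $\theta$ represent $[G_+]=[G_-]$. By \eqref{PL} there are functions $u_\pm$ with $\theta+\ddb u_\pm=0$ outside $\Supp G$, and such that if $G_\pm=\sum a_jD_j$, then $u_\pm-\sum a_j\log|s_j|^2$ is smooth. In particular $u_\pm$ are bounded above. The function $g=u_+-u_-$ is pluriharmonic outside $\Supp G$, where we have
$$\theta+\ddb\log(e^{u_+}+e^{u_-})=\frac{e^g}{(1+e^g)^2}\,i\de g\wedge\dbar g\geq 0.$$
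By Lemma \ref{positive} and \eqref{orth}, the right hand side has integral zero against $m_i$. Hence
\begin{equation}\label{tangent}
\de g(\xi)=0\quad\text{for }m_i\text{-almost every }\xi.
\end{equation}
The form $\eta_G=\de(g\circ\nu_i)$ is a closed meromorphic $1$-form on $\ti{W}_i$ with logarithmic poles. Its residue along a prime divisor $E\subset\ti{W}_i$ is the coefficient of $E$ in $\nu_i^*G$. By Lemma \ref{extremal} we may ignore proper analytic subsets of $W_i$, and so we regard almost every $\xi$ as a tangent vector to $\ti{W}_i$.

Among the forms $\eta_G$, choose a maximal family $\eta_1,\dots,\eta_r$ which is linearly independent over the field of meromorphic functions on $\ti{W}_i$. These forms are pointwise independent outside a proper analytic subset. By \eqref{tangent} they all vanish on some nonzero vector at such a point, so $r\leq\dim W_i-1$. Any $\eta_G$ can be written as $\sum_j R_j\eta_j$ with $R_j$ meromorphic. Since all the forms are closed, $\sum_j dR_j\wedge\eta_j=0$. Wedging with the $\eta_k$ for $k\neq j$ gives
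$$dR_j\wedge\eta_1\wedge\dots\wedge\eta_r=0.$$
So $dR_j$ lies in the pointwise span of $\eta_1,\dots,\eta_r$ outside a proper analytic subset, and therefore $dR_j(\xi)=0$ almost everywhere. By Lemma \ref{extremal} (iii), each $R_j$ is constant. Thus the forms $\eta_G$ span a complex vector space of dimension $r$. Taking residues, the divisors $\nu_i^*G$ with $G\in\mathcal{D}_0$ span a complex vector space of dimension at most $r$. They have real coefficients, so \eqref{finite} follows.

Let $\mathcal{V}$ be the image of $\mathcal{D}$ under $G\mapsto(\nu_1^*G,\dots,\nu_N^*G)$. It is a space of real divisors on the disjoint union of the $\ti{W}_i$, and by \eqref{finite} its dimension $d$ satisfies
$$d\leq\dim H+N(n-1).$$
The coefficients along prime divisors are linear forms which separate the points of $\mathcal{V}$. Hence there are prime divisors $E_1,\dots,E_d$ such that an element of $\mathcal{V}$ vanishes as soon as its coefficients along all the $E_k$ do. Let $F$ consist of $F_1$ and of one point in the image of each $E_k$ in $X$.

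If $D$ is a prime divisor disjoint from $F$, then $D\in\mathcal{D}$, and $D$ contains the image of no $E_k$. Therefore $\nu_i^*D=0$ for all $i$. Since $D$ is an effective Cartier divisor and $\nu_i$ is surjective, this means that $D\cap W_i=\emptyset$.
\end{proof}

Let us count the points when $X$ is smooth. Then $F_0=\emptyset$, and with $h=\dim\HBC(X)$ the set in Theorem \ref{rigid} has at most $N+d\leq n(h+1)+h$ elements. In this case $F$ need not be enlarged in the proof of Theorem \ref{main}. Indeed, $\omega_U$ extends to a current on $X\backslash D$, and we take for $T$ its pullback. Pushing \eqref{hodge} forward by $\pi$ and pulling it back again, we may replace $\ti{\alpha}$ by $\pi^*\pi_*\ti{\alpha}$. The rest of the proof then applies with $\alpha=\pi_*\ti{\alpha}$.

\section{Stein neighborhoods and projectivity}\label{sectproj}
We now apply Theorem \ref{rigid} with the smallest admissible subspace $H$. The outcome is a characterization of projective varieties which only involves the incidence of divisors and subvarieties.

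\begin{thm}\label{incidence}
A connected normal compact complex space $X$ is not projective if and only if there are a finite set $F\subset X$ and an irreducible analytic set $W\subset X$ of positive dimension, with $F\cap W\neq\emptyset$, such that every prime divisor which meets $W$ also meets $F$.
\end{thm}
\begin{proof}
If $X$ is projective, a general hyperplane section meets $W$ and misses $F$, so no such pair exists. Conversely, let $H$ be the real span of the classes of effective Cartier divisors. If $H$ contains a K\"ahler class, then by openness some rational combination of Cartier divisors has K\"ahler class. Clearing denominators, we get a line bundle with a smooth metric whose local weights are strictly plurisubharmonic. Then $X$ is projective, by Grauert's embedding theorem \cite{Gr}. So if $X$ is not projective, Theorem \ref{rigid} applies to $H$, and we take $W=W_1$.
\end{proof}

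\begin{proof}[Proof of Theorem \ref{proj}]
In a projective variety every finite set has an affine neighborhood. Suppose now that $X$ is not projective, and let $F$ and $W$ be as in Theorem \ref{incidence}. Let $U\supset F$ be Zariski open, and write $X\backslash U=D\cup Z$, with $D$ a union of prime divisors and $Z$ of codimension at least two. Then $W\subset X\backslash D$. By normality every holomorphic function on $U$ extends to $X\backslash D$, and so it is constant on the compact irreducible set $W$. But $W\cap U$ is nonempty, hence of positive dimension. Therefore $U$ is not holomorphically separable.
\end{proof}

\section{Spaces outside Fujiki's class}\label{sectgen}
In the proof of Theorem \ref{main}, the hypotheses on $X$ served only to produce the global class $\alpha$. We finish with two situations where such a class is available for other reasons.

\begin{proof}[Proof of Theorem \ref{general}]
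Suppose that $X$ is not K\"ahler, and apply Theorem \ref{rigid} with $H=\HBC(X)$. By assumption there are a Zariski open set $U\supset F$, a representative $\theta$ of a class $\alpha\in\HBC(X)$, and a smooth function $u$ on $U$ such that $\theta+\ddb u$ is a K\"ahler form on $U$. Write $X\backslash U=D\cup Z$ as before, so that $D$ is disjoint from all the $W_i$.

On a normal space, plurisubharmonic functions extend across analytic subsets of codimension at least two \cite{GR}. Applying this to the sum of $u$ and a local potential of $\theta$, we see that $u$ is bounded above near each point of $X\backslash D$. In particular it is bounded above on the nonempty Zariski open subset $W_i\cap U$ of $W_i$. Lemma \ref{positive} gives $\alpha\cdot m_i>0$ for all $i$, which contradicts \eqref{relation}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nomero}]
By a theorem of Krasnov \cite{Kr}, a compact complex manifold without nonconstant meromorphic functions has only finitely many prime divisors. Given a finite set, add to it one point of each of them, and let $U$ be a Zariski neighborhood of the enlarged set with a K\"ahler form $\omega_U$. Then $X\backslash U$ has codimension at least two, so $\omega_U$ extends to a closed positive $(1,1)$-current on $X$ by \cite{Har}. The Bott-Chern class of this current is K\"ahler on $U$, and Theorem \ref{general} applies.
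\end{proof}

\end{document}
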